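\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\newcommand{\pair}[1]{\langle #1\rangle}
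\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Mapping class groups do not virtually lift to free presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_g$ be a closed surface of genus $g\ge4$, and write $\pi_1(\Sigma_g)$ as a quotient of a free group $F_n$. We prove that no finite-index subgroup of the mapping class group lifts to $\Out(F_n)$, whatever the number and choice of generators. More generally, if such a subgroup acts on $F_n$ by outer automorphisms, then every equivariant homomorphism $F_n\to\pi_1(\Sigma_g)$ is trivial. For the $2g$ standard generators, the statement about lifting is the theorem of Chen and Salter on the Birman exact sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\pi$ and mapping class group $\Mod(\Sigma_g)\le\Out(\pi)$. A choice of $n$ generators of $\pi$ is a surjection $\rho:F_n\to\pi$. Let $\Out(F_n,\rho)$ be the group of outer automorphisms of $F_n$ that preserve $\ker\rho$ and induce an element of $\Mod(\Sigma_g)$. It comes with a homomorphism
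\begin{equation}\label{eq:main}
\Out(F_n,\rho)\to\Mod(\Sigma_g).
\end{equation}
For the $2g$ standard generators, theorems of Magnus \cite{Mag} and Dehn--Nielsen--Baer \cite[Chapter 8]{FM} identify $\Out(F_{2g},\rho)$ with the mapping class group of a once-punctured surface, and \eqref{eq:main} is the surjection in the Birman exact sequence. When redundant generators are added, \eqref{eq:main} stays surjective and its kernel becomes much larger; for instance, it contains $\Aut(F_{n-2g})$. The \emph{lifting problem} asks whether there is some $\rho$ for which \eqref{eq:main} \emph{virtually splits}, that is, admits a section over a subgroup of finite index.

One reason to ask is that mapping class groups of punctured or bordered surfaces virtually embed in automorphism groups of free groups. Belk, Fournier-Facio, Hyde and Zaremsky \cite{BFHZ} use this to embed them in finitely presented simple groups, by an argument that leaves out closed surfaces of genus at least $3$. A virtual splitting of \eqref{eq:main} would be the natural way to make the remaining groups act on free groups.

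There are two situations in which lifts exist. For $g=2$, marking a Weierstrass point gives a virtual splitting with $n=4$. For any $g$, one can lift if infinitely many generators are allowed: if $X$ is a Cayley graph of $\Aut(\pi)$, then $\Out(\pi)$ acts on the graph $X/\pi$, and the surjection $\pi_1(X/\pi)\to\pi$ is equivariant. We show that in genus at least $4$, finitely many generators never suffice.

Given $\Gamma\le\Mod(\Sigma_g)$ and a homomorphism $\phi:\Gamma\to\Out(F_n)$, call a homomorphism $\rho:F_n\to\pi$ \emph{equivariant} if $\rho\circ\phi(\gamma)$ and $\gamma\circ\rho$ agree up to conjugacy for every $\gamma\in\Gamma$.

\begin{maintheorem}\label{thm:A}
Let $g\ge4$, let $\Gamma\le\Mod(\Sigma_g)$ have finite index, and let $\phi:\Gamma\to\Out(F_n)$ be a homomorphism, with $n$ arbitrary. Then every equivariant homomorphism $\rho:F_n\to\pi_1(\Sigma_g)$ is trivial. In particular, \eqref{eq:main} does not virtually split for any finite generating set of $\pi_1(\Sigma_g)$.
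\end{maintheorem}

A torsion-free subgroup $\Gamma$ of finite index determines a finite cover $\mathcal M_\Gamma$ of the moduli space of Riemann surfaces, carrying a universal curve $\mathcal C_\Gamma\to\mathcal M_\Gamma$. A fiberwise map of fibrations is equivariant on the fundamental groups of the fibers. So Theorem \ref{thm:A} has the following consequence, which applies for example to bundles of punctured surfaces or of handlebodies.

\begin{maintheorem}\label{thm:B}
Let $g\ge4$, and let $\mathcal E\to\mathcal M_\Gamma$ be a fibration whose fiber is homotopy equivalent to a finite connected graph. Every map $\mathcal E\to\mathcal C_\Gamma$ over $\mathcal M_\Gamma$ is null-homotopic on each fiber.
\end{maintheorem}

The closest earlier result is due to Chen and Salter \cite{CS}. Repairing an argument of Mess \cite{Mess}, they proved that the Birman exact sequence does not virtually split for $g\ge4$. This is the case of the standard generators. Their proof uses the Nielsen--Thurston theory of the punctured surface, which is not available for a general $\rho$. They also treat finite-index subgroups of the Torelli group, and we do not. We emphasize that Theorem \ref{thm:A} does not decide whether $\Mod(\Sigma_g)$ virtually embeds in some $\Out(F_n)$ as an abstract group.

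In brief, an equivariant $\rho$ gives a cyclic splitting of $F_n$ for each multicurve on $\Sigma_g$. We compare the splittings coming from intersecting multicurves by averaging over $\Mod(\Sigma_g)/\Gamma$. A rectangle can be cut into two rectangles of the same topological type, so a nonnegative additive invariant of rectangles must vanish. This forces the splittings to behave like those of a closed surface, and produces a nonzero class in $H_2(F_n;\Z/2\Z)$. The idea of finding a surface in a pair of crossing splittings comes from JSJ theory; see in particular \cite{FP}.

Section \ref{sec:prelim} constructs the splittings and sets up the averaging argument. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:A}.

\section{Free groups, trees and curves}\label{sec:prelim}

Throughout, $F$ is a nonabelian free group of finite rank, $\ad_x$ denotes conjugation by $x$, and $\Sigma=\Sigma_g$ with $g\ge4$. A \emph{curve} is a \emph{nonseparating} simple closed curve on $\Sigma$. A \emph{multicurve} is a set of disjoint, pairwise non-isotopic curves. We write $T_c$ for the Dehn twist about $c$.

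\subsection{Actions on trees}
Trees are simplicial and actions are without inversions. If a finitely generated group $H$ acts on a tree $S$ with no fixed vertex, its minimal subtree $\Min(H,S)$ is the union of the axes of its hyperbolic elements. Whether an edge lies on a given axis is unaffected by collapsing other orbits of edges.

Suppose that $H$ is nonabelian free and that its edge stabilizers are trivial. If $H$ fixes a vertex, let $\Min(H,S)$ be that vertex. As in \cite{GaL}, the \emph{index} of a vertex $u$ of $\Min(H,S)$ is
\[
\ind(u)=2\rank(H_u)+\val(u)-2,
\]
where $\val(u)$ is the valence of its image in the finite graph $\Min(H,S)/H$.

\begin{lemma}\label{lem:index}\
\begin{enumerate}
\item Every vertex of $S$ with nontrivial stabilizer lies in $\Min(H,S)$. We have $\ind(u)\ge0$, with equality exactly when $H_u=1$ and $u$ meets exactly two edges of $\Min(H,S)$.
\item If $S\to S'$ is an equivariant collapse, the index of a vertex of $\Min(H,S')/H$ is the sum of the indices of its preimages in $\Min(H,S)/H$.
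\end{enumerate}
\end{lemma}
\begin{proof}
A nontrivial elliptic element has a single fixed vertex, which lies in every invariant subtree. The rest of (1) holds because a minimal tree has no leaves. Item (2) is the formula for the rank of a graph of free groups with trivial edge groups.
\end{proof}

\subsection{Automorphisms of linear growth}
For $D\in\Out(F)$, let $\cV(D)$ be the set of representatives $\Phi\in\Aut(F)$ whose fixed subgroup $\Fix(\Phi)$ is nonabelian. Define a bipartite graph $B(D)$ as follows. Its vertices are the elements of $\cV(D)$ and the maximal cyclic subgroups $Z\le F$ that are fixed pointwise by at least two elements of $\cV(D)$. Join $Z$ to $\Phi$ when $Z\le\Fix(\Phi)$. Two neighbors of $Z$ differ by $\ad_z$ for some $z\in Z$. Every automorphism whose outer class commutes with $D$ acts on $B(D)$; in particular $F$ acts.

\begin{proposition}\label{prop:twist}
Let $D\in\Out(F)$ have infinite order, and suppose that conjugacy classes grow at most linearly under $D$. For all sufficiently divisible $k$, the graph $B(D^k)$ is a tree on which $F$ acts minimally with finite quotient, and elements of $F$ grow at most linearly under each $\Phi\in\cV(D^k)$.
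\end{proposition}
\begin{proof}
A power of $D$ is an efficient Dehn twist in the sense of Cohen and Lustig; see \cite{CL,KLV} and \cite[Section 2]{AM}. The associated Bass--Serre tree has maximal cyclic edge groups. Its vertices correspond to the representatives with nonabelian fixed subgroup, and its vertex groups are these fixed subgroups \cite[Section 7]{CL}. Thus $B(D^k)$ is its tree of cylinders \cite[Section 7]{GL}. The last assertion follows from the formula for a Dehn twist based at a vertex.
\end{proof}

We also need the following facts from train track theory. Here $f_\#(u)$ denotes the tightened image of a path $u$.

\begin{proposition}\label{prop:tt}
Let $D\in\Out(F)$.
\begin{enumerate}
\item If $D$ grows exponentially, then a finite-index subgroup of its centralizer has a homomorphism to $\R$ that is nonzero on a power of $D$.
\item Otherwise, a power of $D$ is represented by a map $f$ of a finite graph that fixes all vertices, with edges ordered and oriented so that $f(E_i)=E_iu_i$ for closed paths $u_i$ in $E_1\cup\dots\cup E_{i-1}$, possibly trivial. If $f_\#(u_i)\ne u_i$, then $u_i$ is not $f_\#$-periodic and the ray $E_i\,u_i\,f_\#(u_i)\,f^2_\#(u_i)\cdots$ is reduced. The endpoints of the lifts of these rays lie in a finite union of $F$-orbits in $\partial F$ that is preserved by the centralizer of $D$.
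\end{enumerate}
\end{proposition}
\begin{proof}
For (1), take the expansion factor of one of the finitely many attracting laminations \cite[Sections 3.1 and 3.3]{BFH}. For (2), take a completely split train track map for a rotationless power \cite[Section 4]{FH1}. The subset of $\partial F$ is the set of attracting fixed points of its principal automorphisms \cite[Lemma 3.10]{FH2}.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $D$ be central in $H\le\Out(F)$. Suppose that no homomorphism from a finite-index subgroup of $H$ to $\R$ is nonzero on a power of $D$. Then $D$ grows at most linearly.
\end{lemma}
\begin{proof}
Case (1) of Proposition \ref{prop:tt} is excluded, so after taking a power, $D$ is represented by a map $f$ as in case (2). If $f_\#(u_i)=u_i$ for all $i$, we are done. Otherwise take the least $i$ for which this fails; the edges below $E_i$ grow at most linearly. Lift $E_i$ to an edge from $x_0$ to $x_1$ in the universal cover. Let $\tilde f$ be the lift of $f$ fixing $x_0$, and let $\Phi\in\Aut(F)$ correspond to $\tilde f$. The points $x_{k+1}=\tilde f^k(x_1)$ move along a ray to a point $\xi\in\partial F$ fixed by $\Phi$. Since $u_i$ is not periodic,
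\begin{equation}\label{eq:superlinear}
d(x_k,x_{k+1})\to\infty,\qquad\text{and hence}\qquad d(x_0,x_k)/k\to\infty.
\end{equation}

No element $y\ne1$ of $F$ fixes $\xi$. Otherwise $\Phi(y)=y$, so $\tilde f$ would commute with $y$ and have bounded displacement along the ray. It follows that the group $\tilde H$ of automorphisms that fix $\xi$ and represent elements of $H$ maps isomorphically onto a finite-index subgroup of $H$. In particular $\Phi$ is central in $\tilde H$.

Let $A$ be the smallest free factor of $F$ with $\xi\in\partial A$. It is nonabelian and $\tilde H$-invariant. It stabilizes the component of the preimage of $E_1\cup\dots\cup E_{i-1}$ containing $x_1$. Hence for $y\in A$, the element $\Phi^k(y)$ moves $x_{k+1}$ a distance $O(k)$. Thus conjugacy classes in $A$ grow at most linearly.

On the other hand, there is no positive power of $\Phi$ under which all \emph{elements} of $A$ grow at most linearly. To see this, note that if two noncommuting elements of $F$ both move two points by at most $L$, then these points are within $3L$ of each other, since the two axes overlap in length at most $2L$. Applied to $\Phi^k(y),\Phi^k(y')$ and the points $x_0,x_{k+1}$, linear growth would contradict \eqref{eq:superlinear}.

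In particular the outer class of $\Phi|_A$ has infinite order. Proposition \ref{prop:twist}, applied to $A$, gives a tree $B$ for some power $\Phi^m$, and $\tilde H$ acts on $B$. If $\Phi^m$ fixed a vertex of either kind, we would have $\Phi^m|_A=\ad_y\Psi$ with $\Psi$ a vertex of $B$ and $y\in\Fix(\Psi)$. Elements of $A$ would then grow at most linearly. So $\Phi^m$ is hyperbolic on $B$. Translation along its axis is a homomorphism $\tilde H\to\Z$ that is nonzero on $\Phi^m$, contrary to the hypothesis.
\end{proof}

\subsection{The tree of a multicurve}\label{sec:trees}
From now on, suppose that $\phi:\Gamma\to\Out(F_n)$ admits a nontrivial equivariant homomorphism $\rho$, and write $F=F_n$. Shrinking $\Gamma$, we assume that it is normal and acts trivially on $H_1(\Sigma;\Z/3\Z)$. No element of $\Gamma$ reverses a curve, so we can co-orient all curves $\Gamma$-invariantly.

The conjugacy class of the subgroup $\rho(F)$ is $\Gamma$-invariant, and $\Gamma$ contains pseudo-Anosov elements. Hence $\rho(F)$ is not cyclic, and for every curve $c$ it contains an element that intersects $c$ essentially. Let $E$ be the group of pairs $(\gamma,\Phi)$, where $\gamma\in\Gamma$ and $\Phi\in\Aut(F)$ represents $\phi(\gamma)$. It contains $F$ as the inner automorphisms. For each such pair there is a unique representative $\bar\Phi\in\Aut(\pi)$ of $\gamma$ with $\rho\Phi=\bar\Phi\rho$.

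For a multicurve $M$, let $\cT_M$ be the $\pi$-tree dual to the lifts of $M$ to the universal cover of $\Sigma$.

\begin{proposition}\label{prop:trees}
For every multicurve $M$ there are a minimal $F$-tree $S_M$ and a $\rho$-equivariant map $\ell:S_M\to\cT_M$, taking edges to edges, with the following properties.
\begin{enumerate}
\item The stabilizer of an edge $e$ is a maximal cyclic subgroup $\pair{w_e}$ with $\rho(w_e)\ne1$. Distinct edges have distinct stabilizers.
\item For $M'\subset M$, the tree $S_{M'}$ and its map $\ell$ are obtained by collapsing the edges that map to lifts of $M\setminus M'$.
\item Each $(\gamma,\Phi)\in E$ induces a $\Phi$-equivariant isomorphism $S_M\to S_{\gamma M}$, covering the map $\cT_M\to\cT_{\gamma M}$ induced by $\bar\Phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
There are three steps.

\para{Step 1: Images of twists}
The stabilizer of an oriented curve $c$ is a quotient of the mapping class group of a bordered surface of genus $g-1\ge3$, so it is perfect \cite[Chapter 5]{FM}. It contains $T_c$ as a central element. By transfer, any homomorphism from a finite-index subgroup of it to $\R$ vanishes on powers of $T_c$; compare \cite{Bri,Put}. By Lemma \ref{lem:linear}, the images of powers of $T_c$ under $\phi$ grow at most linearly. They have infinite order, since some element of $\rho(F)$ intersects $c$. There are finitely many $\Gamma$-orbits of curves, so we can fix a single $k$ for which the conclusion of Proposition \ref{prop:twist} holds for all the elements $D_c=\phi(T_c^k)$.

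\para{Step 2: One curve}
Let $Z$ be a cyclic vertex of $B(D_c)$. Its conjugacy class has finite orbit under the stabilizer of $c$ in $\Gamma$, and so does that of $\rho(Z)$. This stabilizer contains $T_c^k$ and elements that are pseudo-Anosov on $\Sigma\setminus c$. Therefore
\begin{equation}\label{eq:type}
\rho(Z)\text{ is trivial or is contained in an edge group of }\cT_c.
\end{equation}

For a vertex $u$ of $\cT_c$, let $\tau_u\in\Aut(\pi)$ be the representative of $T_c^k$ that fixes the stabilizer of $u$ pointwise. The $\tau_u$ are the only representatives with noncyclic fixed subgroup, and $\Fix(\tau_u)$ is the stabilizer of $u$. Consider an edge directed from $u$ to $u'$ by the co-orientation of $c$. Choose the generator $t$ of its stabilizer so that $\tau_{u'}=\ad_t^k\tau_u$. The representatives fixing $t$ are the $\ad_t^j\tau_u$ with $j\in\Z$. Give such a representative the label $u$ if $j\le0$, and the label $u'$ if $j>0$. This is consistent: a representative arising from two different edges is some $\tau_{u''}$, and both edges give it the label $u''$.

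We claim that $\bar\Phi$ has a label for every $\Phi\in\cV(D_c)$. If $\rho(Z)=1$, then $\bar\Phi$ is the same for all neighbors $\Phi$ of $Z$. If $\rho(Z)\ne1$, then by \eqref{eq:type} each neighbor is labeled by an endpoint of the edge fixed by $\rho(Z)$. The second case does occur, since otherwise $\bar\Phi$ would be constant and would fix $\rho(F)$ pointwise. The claim follows because $B(D_c)$ is connected.

Whenever the neighbors of $Z$ carry two different labels, split the vertex $Z$ into an edge that separates the neighbors according to label. Call the resulting minimal tree $B_c'$. Let $S_c$ be obtained from $B'_c$ by collapsing all the original edges. The labels define $\ell$, and properties (1) and (3) hold by construction. The tree $S_c$ is not a point, since $\rho(F)$ fixes no vertex of $\cT_c$.

\para{Step 3: Several curves}
Let $c,c'$ be disjoint and non-isotopic. Each $\Phi\in\cV(D_c)$ acts on $S_{c'}$, commuting with the nonabelian group $\Fix(\Phi)$. Since edge groups are cyclic, $\Fix(\Phi)$ either fixes a unique vertex or acts irreducibly on its minimal subtree. Call this vertex or subtree $Y_\Phi$. In both cases $\Phi$ fixes $Y_\Phi$ pointwise.

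Two neighbors of a cyclic vertex $Z$ of $B(D_c)$ commute and are elliptic in $S_{c'}$, so $Z$ is elliptic too. By \eqref{eq:type}, it fixes no edge of $S_{c'}$. So it fixes a unique vertex, which lies in $Y_\Phi$ for every neighbor $\Phi$. Replace each vertex $\Phi$ of $B_c'$ by $Y_\Phi$, attaching the edges at these fixed vertices. The resulting tree collapses to $S_c$, and it maps onto $S_{c'}$ by minimality. If an edge $e'$ lay in two of the trees $Y_\Phi$, both automorphisms would fix $w_{e'}$; they cannot invert it, as $T_c$ does not reverse $c'$. Then $\pair{w_{e'}}$ would be a vertex of $B(D_c)$, contradicting \eqref{eq:type}. Hence the map to $S_{c'}$ is also a collapse.

Finitely many irreducible minimal trees that pairwise have common refinements have a canonical least common refinement \cite[Appendix A]{GL}. Let $S_M$ be that of the $S_c$ with $c\in M$. By \eqref{eq:type}, each edge of $S_M$ survives in exactly one $S_c$. Let $e$ be an edge surviving in $S_c$, and let $\tilde c$ be the lift of $c$ dual to $\ell(e)$. For $c'\ne c$, the image of $e$ in $\cT_{c'}$ is fixed by $\rho(w_e)$, so it is the complementary region containing $\tilde c$. Thus the map $S_M\to\prod_c\cT_c$ takes values in $\cT_M$. This defines $\ell$, and (1)--(3) follow.
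\end{proof}

Using $\ell$, we say that an edge of $S_M$ lies \emph{over} a curve of $M$, and that a vertex lies \emph{over} a component of $\Sigma\setminus M$. The two sides of an edge correspond to the two sides of its curve. The stabilizer $G_v$ of a vertex $v$ is finitely generated, and it is nonabelian by (1).

Let $Y$ be a connected subsurface bounded by a multicurve. Since $\ell$ collapses no edge, the vertices over $Y$ and their incident edges are the same in $S_{\partial Y}$ as in any $S_M$ for which $Y$ is a component of $\Sigma\setminus M$. We identify them. In particular, if $v$ lies over $Y$ and $M$ is disjoint from $Y$, then $G_v$ fixes a vertex of $S_M$ over the component containing $Y$.

\subsection{Crossing edges}
The following notion is a version of Scott's crossing of almost invariant sets \cite{Sco}; see also \cite{Gui}. Let $h$ be one of the two half-trees determined by an edge $e$ of $S_M$. Fix a vertex $o$ and put $X(h)=\{x\in F: xo\in h\}$. The edges of a Cayley tree of $F$ that have exactly one endpoint in $X(h)$ form finitely many $\pair{w_e}$-orbits. So their convex hull $C(e)$ is $\pair{w_e}$-cocompact.

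Let $U(h)$ be the set of points of $\partial F\setminus\{w_e^{\pm\infty}\}$ that are limits of points of $X(h)$. The two half-trees of $e$ partition $\partial F\setminus\{w_e^{\pm\infty}\}$ into two open $\pair{w_e}$-invariant sets. Both are nonempty by minimality, so both accumulate at $w_e^{+\infty}$ and at $w_e^{-\infty}$. Changing $o$ changes $X(h)$ by finitely many cosets of $\pair{w_e}$. Hence $U(h)$ does not depend on $o$, nor on the multicurve used to compute it. Nested half-trees give nested sets, and disjoint half-trees give disjoint sets.

An edge $e$ of $S_a$ \emph{crosses} an edge $e'$ of $S_b$ if $U(h)\cap U(h')\ne\emptyset$ for all four choices of half-trees $h$ of $e$ and $h'$ of $e'$. This relation is symmetric and $E$-invariant.

\begin{lemma}\label{lem:cross}\
\begin{enumerate}
\item For fixed $a,b$ there are finitely many $F$-orbits of crossing pairs. There are none if $a$ and $b$ are disjoint.
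\item If $e$ lies on the axis of $w_{e'}$, then $e$ crosses $e'$.
\item Suppose that $w_{e'}$ is hyperbolic in $S_M$, where $e'$ lies over $b$. Let $h$ be a half-tree of an edge $e$ of $S_M$, disjoint from the ax of $w_{e'}$. If $h$ contains an edge crossing $e'$, or a vertex $v$ with $e'\subset\Min(G_v,S_b)$, then $e$ crosses $e'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e$ crosses $e'$, then $C(e)$ meets $C(e')$. The hulls form two locally finite $F$-invariant families, which gives the finiteness in (1). If $a$ and $b$ are disjoint, the two edges lie in a common tree and have disjoint half-trees.

Write $U^\pm$ for the two open sets of $e'$. In (2), both open sets of $e$ contain an endpoint of $w_{e'}$, so both meet $U^+$ and $U^-$. In (3), the same reasoning applies to the half-tree opposite to $h$. It remains to see that $U(h)$ meets $U^+$ and $U^-$. In the first case this follows from nesting. In the second, some $x\in G_v$ has $e'$ on its axis. Its endpoints lie in $U^+$ and $U^-$ respectively, and both lie in the closure of $U(h)$.
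\end{proof}

\subsection{Grids and averaging}

\begin{definition}[Grid]
An \emph{$(r,s)$-grid} consists of curves $a_1,\dots,a_r,b_1,\dots,b_s$ that are linearly independent in $H_1(\Sigma;\Z/2\Z)$, together with an orientation-preserving embedding of a square in $\Sigma$. The $a_i$ meet the square in horizontal segments, numbered from bottom to top. The $b_j$ meet it in vertical segments, numbered from left to right. Outside the square, all the curves are disjoint.
\end{definition}

A regular neighborhood $N$ of a grid is a disk with $r+s$ bands. It has genus $1$ and $r+s-1$ boundary components. Linear independence says exactly that $\Sigma\setminus N$ is connected, and this complement has genus $g-r-s+1$. Since $g\ge4$, grids exist whenever $r+s\le5$. By the change-of-coordinates principle, $\Mod(\Sigma)$ acts transitively on the isotopy classes of $(r,s)$-grids. Deleting a curve from a grid gives a grid. By transitivity, every grid with $r+s\le4$ can be enlarged by a new curve in any prescribed position.

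Let $P(a_i,a_j)$ be the pair of pants bounded by $a_i$, $a_j$ and their band sum along a vertical segment of the square. Define $P(b_i,b_j)$ similarly. The two pairs of pants $P(a_1,a_2)$ and $P(b_1,b_2)$ of a $(2,2)$-grid are called \emph{transverse}. They meet in a rectangle, and the third boundary curve of each is disjoint from the other. Rotating the square shows that transversality is symmetric.

In an $(r,1)$-grid with $r\ge2$, the $a_i$ cut $N$ into $r$ pairs of pants, one for each arc of $b_1$ between consecutive $a_i$. By moving the square along $b_1$ or turning it upside down, we can renumber the $a_i$ by any dihedral permutation.

\begin{lemma}[Averaging]\label{lem:avg}
Let $f$ be a $\Gamma$-invariant real function on isotopy classes of $(r,s)$-grids. Let $p,p',p''$ be maps from the grids of some larger size to $(r,s)$-grids, each given by deleting specified curves.
\begin{enumerate}
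\item If $f\ge0$ and $f\circ p=f\circ p'+f\circ p''$, then $f=0$.
\item If $f\circ p\le f\circ p'$, then $f\circ p=f\circ p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By transitivity, the mean of $f(\gamma x)$ over the finite group $\Mod(\Sigma)/\Gamma$ does not depend on the grid $x$. So $f$, $f\circ p$, $f\circ p'$ and $f\circ p''$ all have the same mean. A nonnegative invariant function of mean zero vanishes.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

\para{Beginning the proof}
Suppose that $\rho$ is nontrivial, and keep the notation of Section \ref{sec:trees}. Let $P$ be a pair of pants bounded by a multicurve, and let $v$ be a vertex over $P$. Our goal is the relation
\begin{equation}\label{eq:goal}
\sum_e\,[w_e]=0\quad\text{in }H_1(G_v;\Z/2\Z),
\end{equation}
where $e$ runs over the $G_v$-orbits of edges at $v$. We will find a graph with fundamental group $G_v$ in which the loops $w_e$ cover every edge twice.

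\subsection{Transverse pairs of pants}

\begin{lemma}\label{lem:rect}
Let $P$ and $Q$ be transverse, and let $v$ be a vertex over $P$. Then $G_v$ acts freely on the vertices over $Q$. Every vertex of $\Min(G_v,S_{\partial Q})$ over $Q$ meets exactly two edges of this subtree.
\end{lemma}
\begin{proof}
Take a $(2,3)$-grid, and put $P=P(a_1,a_2)$ and $Q_{ij}=P(b_i,b_j)$. Let $d_{ij}$ be the third boundary curve of $Q_{ij}$. There is a four-holed sphere
\[
X=Q_{12}\cup_{b_2}Q_{23}=Q_{13}\cup_{d_{13}}Q_0,
\]
where the pair of pants $Q_0$ is bounded by $d_{12},d_{23},d_{13}$ and is disjoint from $P$. None of the curves $b_i,d_{ij}$ has its homology class in the span of $\partial P$. So for $v$ over $P$, the group $G_v$ acts freely on the edges over these curves.

For $Y$ equal to $X$, $Q_0$ or some $Q_{ij}$, define
\[
I(Y)=\sum_v\sum_u\ind(u).
\]
Here $v$ runs over the $F$-orbits of vertices over $P$, and $u$ runs over the vertices of $\Min(G_v,S_{\partial Y})/G_v$ that lie over $Y$. By Lemma \ref{lem:index}(2),
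\[
I(Q_{12})+I(Q_{23})=I(X)=I(Q_{13})+I(Q_0).
\]
Each $G_v$ fixes a vertex of $S_{\partial Q_0}$ that does not lie over $Q_0$, so $I(Q_0)=0$. The numbers $I(Q_{ij})$ are the values of a single nonnegative function on three $(2,2)$-grids. This function is $\Gamma$-invariant by Proposition \ref{prop:trees}(3), so it vanishes by Lemma \ref{lem:avg}(1). Now apply Lemma \ref{lem:index}(1).
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $N=A_1\cup\dots\cup A_r$ be the neighborhood of an $(r,1)$-grid or a $(1,r)$-grid with $r\ge2$, cut into pairs of pants as above. Let $J\le F$ be finitely generated. Suppose that $J$ fixes a vertex over $N$, and that for each $i$ it fixes a vertex over some pair of pants transverse to $A_i$. Then $J$ is cyclic.
\end{lemma}
\begin{proof}
Let $M$ be the union of the $\partial A_i$. The preimage in $S_M$ of the fixed vertex over $N$ is a $J$-invariant subtree, all of whose vertices lie over the $A_i$. By Lemma \ref{lem:rect}, $J$ acts freely on it. If $J\ne1$, the same lemma shows that its minimal subtree has no vertex of valence greater than two. So $J$ acts freely on a line.
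\end{proof}

\begin{lemma}\label{lem:turn}
In a $(2,2)$-grid, let $v$ lie over $P=P(a_1,a_2)$, and let $Q=P(b_1,b_2)$. At every vertex of $\Min(G_v,S_{\partial Q})$ over $Q$, one of the two edges lies over $b_1$ and the other lies over $b_2$.
\end{lemma}
\begin{proof}
The third boundary curve of $Q$ is disjoint from $P$, so no edge of the minimal subtree lies over it. By symmetry, it is enough to rule out two edges $e,e^*$ both over $b_1$. Let $\mathcal Z(b_1,b_2)$ be the finite set of $F$-orbits of pairs $(v,\{e,e^*\})$ that occur in this way.

In a $(2,3)$-grid we have $\mathcal Z(b_1,b_2)\subset\mathcal Z(b_1,b_3)$. Indeed, in the notation of Lemma \ref{lem:rect}, the edges $e,e^*$ still share a vertex after the edges over $b_2$ are collapsed. They continue to do so when the edges over $d_{13}$ are introduced, because none of these lies in the minimal subtree of $G_v$. The shared vertex then lies over $Q_{13}$. Applying Lemma \ref{lem:avg}(2) to the cardinalities gives
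\begin{equation}\label{eq:Z}
\mathcal Z(b_1,b_2)=\mathcal Z(b_1,b_3)\quad\text{in every $(2,3)$-grid.}
\end{equation}

Return to the given $(2,2)$-grid, and suppose that $(v,\{e,e^*\})$ represents an element of $\mathcal Z(b_1,b_2)$. The group $J=\pair{w_e,w_{e^*}}$ is nonabelian by Proposition \ref{prop:trees}(1).

Add a curve $a_3$ that crosses the band of $b_1$ once and is otherwise disjoint from the grid. It joins two different boundary components of the complement of the grid. The new complement is therefore connected, and it still has genus $g-3\ge1$. The curves $a_1,a_2,a_3,b_1$ form a $(3,1)$-grid. Write its neighborhood as $N=A_{12}\cup A_{23}\cup A_{31}$, where $A_{ij}$ lies between $a_i$ and $a_j$ and $A_{12}=P$.

Take an arc parallel to $b_1$, on the side facing $b_2$, that crosses $a_1,a_2,a_3$ in this order. Close it up to a curve $b'$ by a nonseparating arc in the new complement, which is possible because the genus is positive. The six curves are linearly independent, and $(a_1,a_2;b_1,b',b_2)$ is a $(2,3)$-grid. By \eqref{eq:Z}, $J$ fixes a vertex over $P(b_1,b')$. This pair of pants is transverse to both $A_{12}$ and $A_{23}$. Using the order $a_3,a_1,a_2$ instead, we see that $J$ fixes a vertex over a pair of pants transverse to $A_{31}$.

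Finally, $G_v$ fixes a vertex over $N$. Its minimal subtree in $S_{\partial N\cup b_1}$ lies in the preimage of this vertex and contains $e$ and $e^*$. So $J$ fixes that vertex too. This contradicts Lemma \ref{lem:cyclic}.
\end{proof}

\begin{corollary}\label{cor:axis}
Let $e'$ be an edge over a curve $b$.
\begin{enumerate}
\item In a $(2,1)$-grid $(a_1,a_2;b)$, whenever the axis of $w_{e'}$ passes through a vertex over $P(a_1,a_2)$, it uses one edge over $a_1$ and one over $a_2$.
\item If $a$ meets $b$ once, the axis of $w_{e'}$ in $S_a$ traverses all of its edges in the same direction relative to the co-orientation of $a$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), enlarge the grid by a curve $b_2$. Then $w_{e'}$ fixes an endpoint of $e'$ over $P(b,b_2)$, and Lemma \ref{lem:turn} applies with the two directions exchanged. For (2), enlarge $(a;b)$ to a $(2,1)$-grid with neighborhood $N$. Since $w_{e'}$ fixes a vertex over $N$, its axis stays over the two pairs of pants that make up $N$. Apply (1) to both.
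\end{proof}

\subsection{Curves that meet once}

\begin{proposition}\label{prop:sym}
Let $a$ and $b$ meet once, and let $e$ and $e'$ be edges over $a$ and $b$ respectively. The following are equivalent: $e$ crosses $e'$; $e$ lies on the axis of $w_{e'}$; $e'$ lies on the axis of $w_e$.
\end{proposition}

Note that $w_{e'}$ is hyperbolic in $S_a$, since $\rho(w_{e'})$ is hyperbolic in $\cT_a$. Call the pair $(e,e')$ \emph{stray} if $e$ crosses $e'$ but does not lie on the axis of $w_{e'}$. By Lemma \ref{lem:cross}(2) and symmetry, we need only show that there are no stray pairs.

The \emph{path} of a stray pair, in a tree $S_M$ with $a\in M$, is the sequence of edges strictly between $e$ and the axis, starting from $e$. By Lemma \ref{lem:cross}(3), all of these edges cross $e'$. In particular none lies over a curve disjoint from $b$.

\begin{lemma}\label{lem:path}
In a $(3,1)$-grid $(a_1,a_2,a_3;b)$, let $(e,e')$ be stray, with $e$ over $a_i$. Then its path contains no edge over $a_j$ for $j\ne i$. The same holds in a $(2,1)$-grid.
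\end{lemma}
\begin{proof}
For a $(2,1)$-grid, let $\mathcal Y(a_1,a_2)$ be the set of $F$-orbits of stray pairs $(e,e')$, with $e$ over $a_1$, whose path contains an edge over $a_2$ and enters the first such edge from its lower side. This set is finite by Lemma \ref{lem:cross}(1).

Take a $(3,1)$-grid with neighborhood $N=A_{12}\cup A_{23}\cup A_{31}$, and work in the tree of $\{a_1,a_2,a_3\}\cup\partial N$. Paths contain no edges over $\partial N$, so they stay over the three pairs of pants. A path that starts at $a_1$ and first reaches $a_3$ from below must have crossed $a_2$ earlier, and the first crossing of $a_2$ is from below. Thus $\mathcal Y(a_1,a_3)\subset\mathcal Y(a_1,a_2)$. By Lemma \ref{lem:avg}(2), the two sets are equal.

Consequently, if $e$ lies over $a_1$ and its path begins with an edge over $a_2$, the path also contains an edge over $a_3$. Renumbering the grid gives the same statement for every permutation of the indices.

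Suppose that $e$ and the edges of its path do not all lie over the same curve. Let the final edge lie over $a_j$, and let $e^*$ be the last of these edges that does not lie over $a_j$. Then $(e^*,e')$ is stray, and its path is nonempty and lies entirely over $a_j$. This contradicts the previous paragraph. The statement for a $(2,1)$-grid follows by enlarging it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
Suppose that $(e,e')$ is stray. Moving along its path in $S_a$, we may assume that an endpoint $u$ of $e$ lies on the axis of $w_{e'}$. This endpoint determines a side of $a$, which we call the upper side. By Corollary \ref{cor:axis}(2), exactly one edge $e_0$ of the axis has $u$ as its upper endpoint. The group $J=\pair{w_e,w_{e_0}}$ is nonabelian.

Let $(a,a';b)$ be any $(2,1)$-grid with $a'$ above $a$, and put $P=P(a,a')$. By Lemma \ref{lem:path}, the path of $(e,e')$ in $S_{\partial P}$ is still empty. So the upper endpoint of $e$, which lies over $P$, is on the axis. By Corollary \ref{cor:axis}(1), one of the two edges of the axis at this vertex lies over $a$, and this edge must be $e_0$. Hence $J$ fixes a vertex over $P(a,a')$, for every such $a'$.

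Now enlarge $(a;b)$ to a $(1,2)$-grid $(a;b,b')$, with neighborhood $N=A_1\cup A_2$. For each of the two arcs of $a$ between $b$ and $b'$, place the square along that arc and enlarge the grid by a curve $a'$ above $a$. This gives a pair of pants $P(a,a')$ transverse to the corresponding $A_i$. Moreover, in $S_{a\cup\partial N}$, neither the path of $(e,e')$ nor the axis of $w_{e'}$ contains an edge over $\partial N$. So $e$ and $e_0$ collapse to the same vertex over $N$, and $J$ fixes it. This contradicts Lemma \ref{lem:cyclic}.
\end{proof}

\subsection{A free action of $G_v$}
Let $P$ be a pair of pants bounded by a multicurve, and let $v$ be a vertex over $P$. Since all three boundary curves are nonseparating, $\Sigma\setminus P$ is connected, of genus $g-2$.

Regard $P$ as a regular neighborhood of a theta graph $\Theta$, and call its two vertices the \emph{front} and the \emph{back}. A curve $b$ is \emph{dual} to an edge of $\Theta$ if it meets $\Theta$ once, transversely, in that edge. Such a curve has a front side and a back side. If the edge runs between the boundary curves $a_1$ and $a_2$, then $(a_1,a_2;b)$ is a $(2,1)$-grid with $P=P(a_1,a_2)$. A pair of pants \emph{surrounds} a vertex of $\Theta$ if it contains that vertex and its boundary curves are dual to the three edges.

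\begin{lemma}\label{lem:tripod}
Each vertex of $\Theta$ is surrounded by two pairs of pants that are transverse to each other.
\end{lemma}
\begin{proof}
Take a $(2,2)$-grid with neighborhood $N$, and draw three arcs from the center of the square to $\partial N$. The first goes straight down across $a_1$. The second goes straight left across $b_1$. The third crosses $a_2$ and then $b_2$, and ends at the upper right corner. These arcs end on the three different components of $\partial N$.

Join the three endpoints to a point in the connected surface $\Sigma\setminus N$, choosing the cyclic order there so that the resulting theta graph has a pair of pants as its neighborhood. Both $P(a_1,a_2)$ and $P(b_1,b_2)$ surround the center of the square. Every cycle of the graph meets some curve once, so its complement is connected. By change of coordinates, a mapping class takes this graph to $\Theta$ and takes the center of the square to the prescribed vertex.
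\end{proof}

\begin{lemma}\label{lem:two}
Let $b$ be dual to the edge of $\Theta$ between $a_1$ and $a_2$, and let $e'$ be an edge of $\Min(G_v,S_b)$. There are exactly two edges $e$ at $v$ such that $e'$ lies on the axis of $w_e$. One lies over $a_1$ and the other over $a_2$.
\end{lemma}
\begin{proof}
If $v$ were not on the axis of $w_{e'}$ in $S_{\partial P}$, an edge between them would cross $e'$ by Lemma \ref{lem:cross}(3). Proposition \ref{prop:sym} rules this out for edges over $a_1$ and $a_2$, and Lemma \ref{lem:cross}(1) rules it out for the third boundary curve. So $v$ is on the axis. By the same two results, the edges in the statement are the two edges of this axis at $v$. Now apply Corollary \ref{cor:axis}(1).
\end{proof}

Suppose that $Q$ surrounds a vertex of $\Theta$, and put $R_Q=\Min(G_v,S_{\partial Q})$. The edge stabilizers of $G_v$ in $S_{\partial Q}$ are trivial, since each curve of $\partial Q$ meets some curve of $\partial P$ once. The tree $R_Q$ is not a point, since $w_e$ is hyperbolic in it for every edge $e$ at $v$. Direct each edge of $R_Q$ from its front side to its back side. Every vertex is then a source or a sink, and the sources lie over the component of $\Sigma\setminus\partial Q$ that contains the front vertex.

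\begin{lemma}\label{lem:indep}
As a directed $G_v$-tree, $R_Q$ does not depend on $Q$ or on the vertex that $Q$ surrounds.
\end{lemma}
\begin{proof}
First, $R_Q$ has no vertex of valence two. Suppose that there were one, with edges $e'$ and $e''$, where $e'$ lies over $b$. The two axes through $e'$ given by Lemma \ref{lem:two} would both continue through $e''$. So $e''$ would lie over a curve of $\partial Q$ meeting both $a_1$ and $a_2$, which can only be $b$. As the vertex is a source or a sink, these axes would contradict Corollary \ref{cor:axis}(2).

For a dual curve $b$, let $\mathcal U(b)$ be the family of sets $U(h)\cap\partial G_v$, where $h$ is the front half-tree of an edge of $\Min(G_v,S_b)$. Each is a nonempty proper subset of $\partial G_v$. Its complement is the set given by the back half-tree, because $G_v$ is finitely generated and meets the edge group trivially. Since $R_Q$ has no vertices of valence two, strictly nested half-trees of $R_Q$ give strictly nested sets. The partially ordered set of half-trees, and with it the directed tree $R_Q$, is therefore determined by the three families $\mathcal U(b)$ with $b\subset\partial Q$.

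It remains to show that $\mathcal U(b)$ depends only on the edge of $\Theta$ to which $b$ is dual. Suppose first that $(a_1,a_2;b,b')$ is a $(2,2)$-grid with $P=P(a_1,a_2)$. By Lemmas \ref{lem:rect} and \ref{lem:turn}, the edges of the minimal subtree over $b$ are matched with those over $b'$ across vertices of valence two. Hence $\mathcal U(b)=\mathcal U(b')$.

In general, a dual curve is the union of a fixed arc across $P$ and an arc in $\Sigma\setminus P$ with the same endpoints. Two such arcs give a $(2,2)$-grid when they are disjoint away from the endpoints, have connected complement, and leave the two endpoints in the order that parallel arcs would. This is adjacency in the ordered arc complex. For a bordered surface of genus $h$, that complex is $(h-2)$-connected \cite[Section 4]{Wahl}. Here $h=g-2\ge2$, so it is connected.
\end{proof}

\begin{proposition}\label{prop:free}
The group $G_v$ acts freely on $R_Q$.
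\end{proposition}
\begin{proof}
Suppose that $x\in G_v$ is nontrivial and fixes a vertex. Exchanging front and back if necessary, assume that this vertex is a source. By Lemma \ref{lem:indep}, $x$ fixes a vertex over every pair of pants that surrounds the front vertex. By Lemma \ref{lem:tripod}, two of these pairs of pants are transverse. This contradicts the first assertion of Lemma \ref{lem:rect}.
\end{proof}

\subsection{Finishing the argument}
By Proposition \ref{prop:free}, the finite graph $R_Q/G_v$ has fundamental group $G_v$. Each $G_v$-orbit of edges $e$ at $v$ determines a loop in this graph, namely the quotient of the axis of $w_e$ by $\pair{w_e}$. The total number of times these loops traverse the image of an edge $e'$ is the number of edges $e$ at $v$ for which $e'$ lies on the axis of $w_e$. By Lemma \ref{lem:two}, this number is $2$. This proves \eqref{eq:goal}.

\para{Concluding the proof}
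Choose a pants decomposition $M$ of $\Sigma$ by nonseparating curves. With coefficients in $\Z/2\Z$, the action of $F$ on $S_M$ gives a Mayer--Vietoris sequence
\[
H_2(F)\to\bigoplus_{e}H_1(\pair{w_e})\to\bigoplus_{v}H_1(G_v),
\]
where the sums run over the edges and vertices of $S_M/F$. The element $\sum_e[w_e]$ of the middle term is nonzero. By \eqref{eq:goal}, it maps to zero at every vertex. Hence $H_2(F;\Z/2\Z)\ne0$, which is impossible for a free group. So $\rho$ is trivial.

A section of \eqref{eq:main} over $\Gamma$ would make the surjection $\rho$ equivariant, so the last assertion of Theorem \ref{thm:A} follows as well. \qed

\end{document}
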